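# Diffusion Approximations for Matching Networks with Reneging in Heavy Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a matching system whose customer classes are the vertices of an arbitrary finite graph. Compatible customers are paired first-come-first-served, and waiting customers may renege. In heavy traffic, we prove that the scaled queue lengths and offered waiting times converge jointly. The limit is a process with normal reflection in a polyhedral cone and a drift given by a convex potential. The graph need not be bipartite, and complete resource pooling is not assumed. The arrivals need only satisfy a functional limit theorem with a continuous limit. The patience distributions need no regularity, and hard deadlines are allowed. When the arrivals have a Brownian limit, we find the exact condition for the limit process to have a stationary distribution, and prove that the heavy traffic and steady-state limits then commute. For Poisson arrivals this distribution is explicit. As a corollary we obtain a diffusion limit for skill-based parallel servers with reneging and general server-dependent service times.

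**AMS subject classifications:** Primary: 60F17, 60K25; Secondary: 60J60, 90B22.

**Keywords:** Matching networks; First-come-first-served; Customer abandonment; State space collapse; Multivalued Skorohod problem; Interchange of limits; Heavy traffic.

## 1. Introduction

Take a finite graph whose vertices are customer classes, and call two customers compatible when their classes are adjacent. An arriving customer leaves at once with the oldest compatible customer present. If there is none, it waits until it is matched or its patience runs out. When the graph is a single edge, this is the double-ended queue with reneging. Its heavy traffic limit was obtained by Liu, Gong and Kulkarni [15] for exponential patience times and by Liu [14] for general ones. The applications behind that model, such as taxi services and organ allocation, involve many classes with partial compatibility. In this paper we prove the heavy traffic limit for every graph, both on finite time intervals and in steady state.

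First-come-first-served (FCFS) matching on graphs has mostly been studied through product-form stationary distributions, which require i.i.d. customer types or Markovian input [1, 2, 17]. Afèche, Caldentey and Gupta [3] and Hillas, Caldentey and Gupta [11] used such formulas to obtain heavy traffic limits of steady-state waiting times in bipartite systems without resource pooling. Cardinaels, Borst and van Leeuwaarden [7] did the same for queue lengths in redundancy systems. These heavy traffic results are for Markovian models without reneging. With reneging, Castro, Nazerzadeh and Yan [8] solved the N-shaped graph for Poisson arrivals and exponential patience times. Aveklouris et al. [4] treated bipartite networks with general patience times on the fluid scale. Xie [21] obtained diffusion limits when every match takes one customer from each class. To our knowledge, no process-level diffusion limit was known for FCFS matching with reneging on a general graph.

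Our condition on patience times extends the scaling conditions of [12, 13, 14, 19] by allowing limits that are discontinuous or infinite. We do not assume that the queue lengths are stochastically bounded. The difficulty on a general graph is that the queue lengths do not determine who is matched with whom, and no product form is available. Our main observation is that a signed version of the offered waiting time is, exactly and at all times, a dual feasible vector for the fractional matching problem. Moreover, every match satisfies complementary slackness. This gives both a Lyapunov function for state space collapse and the directions of reflection.

Several tools come from earlier work. Recording a match when its older member arrives is the idea behind the equivalence of FCFS and join-the-shortest-workload [10], and it also appears in [1, 17]. Counting abandonments at arrival times follows [14]. The use of short time windows is due to Bramson [5], and the estimate by an interior point goes back to Tanaka [20].

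Section 2 describes the model and Section 3 the asymptotic regime. The results are stated in Section 4 and proved in Section 5 and the Appendix.

For vectors, $\xi\cdot z$ is the usual scalar product, $\xi^\pm$ are the coordinatewise positive and negative parts, and $\xi_J=\sum_{j\in J}\xi_j$. The indicator vector of a set $J$ is $1_J$. Weak convergence of processes, in the Skorohod topology, is written $\Rightarrow$. Constants $C$ may change from line to line, and $0\cdot\infty=0$.

## 2. Network model

Let $(\mathcal C,\mathcal E)$ be a finite graph without loops or isolated vertices. Write $i\sim j$ for adjacency, and $b_e=1_{\{i,j\}}\in\mathbb R^{\mathcal C}$ for an edge $e=\{i,j\}$. Class $i$ customers arrive according to a counting process $N_i$, which is finite and tends to infinity. All arrival epochs are positive and distinct. The $k$-th customer of class $i$ has patience time $d_{i,k}\in[0,\infty]$ and abandons when its waiting time reaches this value. The system starts empty. Let $Q_i(t)$ be the number of class $i$ customers present at time $t$, and $G_i(t)$ the number who have abandoned by then.

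We use a second description of the matching, justified in Lemma 5.1. Go through the customers in order of arrival. A customer who has been *reserved* by an earlier one does nothing. Any other customer is called *free*, and its *candidate* is the first later compatible customer not yet reserved. If the time until the candidate arrives is less than the free customer's patience time, it reserves the candidate. Otherwise it is declared to abandon.

Suppose all arrivals up to time $t$ have been treated. Let $M_e(t)$ be the number of reservations made along $e$, and $R_i(t)$ the number of class $i$ customers declared to abandon. Let $P_j(t)$ be the number of reserved class $j$ customers who arrive after $t$. By construction these are the next $P_j(t)$ arrivals of class $j$. Let $T_j(t)$ be the epoch of the following one, and define

$$V_j(t)=T_j(t)-t,\qquad W_i(t)=\min_{j\sim i}V_j(t),\qquad U_i(t)=W_i(t)-V_i(t).\tag{2.1}$$

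Thus $W_i$ is the *offered waiting time process* for free class $i$ customers. A customer who has arrived or has been reserved is counted either in a reservation or in $R$. Hence

$$P(t)=\sum_{e\in\mathcal E}b_eM_e(t)+R(t)-N(t).\tag{2.2}$$

## 3. Asymptotic framework

Consider a sequence of systems on the same graph, indexed by $n$, and put $\varepsilon=n^{-1/2}$. Fix $\lambda\in(0,\infty)^{\mathcal C}$ and let $\Lambda=\operatorname{diag}(\lambda)$.

**Assumption 3.1 (Arrivals).** The processes $\hat X^n(t)=\varepsilon(N^n(t)-n\lambda t)$ converge weakly to a process $X$ with continuous paths.

**Assumption 3.2 (Heavy traffic).** There are $m_e\ge0$ such that $\lambda=\sum_e m_eb_e$.

Define the cone

$$K=\{z\in\mathbb R^{\mathcal C}:\ z\cdot b_e\le0\text{ for all }e\in\mathcal E,\ \ \lambda\cdot z=0\}.$$

Call $e$ *basic* if $z\cdot b_e=0$ for all $z\in K$, and let $\mathcal E_1$ be the set of nonbasic edges. Every edge with $m_e>0$ is basic. Let $S=\{z:z\cdot b_e=0\text{ for all basic }e\}$. Then $K=\{z\in S:z\cdot b_e\le0,\ e\in\mathcal E_1\}$.

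We use the inner product $\langle y,z\rangle=\frac12\sum_i\lambda_iy_iz_i$, with norm $|\cdot|$. Define $\Gamma:\mathbb R^{\mathcal C}\to S$ by $\langle\Gamma\xi,z\rangle=\xi\cdot z$ for all $z\in S$. Then $\Gamma\lambda=0$, and $\Gamma b_e=0$ for basic $e$. Summing over the edges with weights $m_e$ gives $\sum_i\lambda_iz'_i|z_i|=0$ for $z,z'\in S$. Also, each class lies on a basic edge. It follows that

$$\Gamma\Lambda z^+=z=-\Gamma\Lambda z^-,\qquad z_i^+=\min_{j\sim i}z_j^-,\qquad z\in K.\tag{3.1}$$

**Assumption 3.3 (Patience times).** For each $i$, the $d^n_{i,k}$, $k\ge1$, are i.i.d. with distribution function $F_i^n$. There is a nondecreasing right-continuous $H_i:[0,\infty)\to[0,\infty]$ such that

$$H_i^n(a):=\sqrt n\,F_i^n(a/\sqrt n)\to H_i(a)$$

for all but countably many $a>0$. With $\theta_i=\sup\{a>0:H_i(a)<\infty\}$ and $\sup\emptyset=0$, some $z\in K$ satisfies $z_i<\theta_i$ for all $i$.

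The last assumption is used only for steady-state results.

**Assumption 3.4 (Time homogeneity).**

(i) The patience sequences are independent of the arrivals.

(ii) $X$ is a Brownian motion with drift $c$, and $\operatorname{Var}(z\cdot X(1))>0$ for $z\in S\setminus\{0\}$.

(iii) For every sequence $s_n\ge0$, we have $\hat X^n(s_n+\cdot)-\hat X^n(s_n)\Rightarrow X$.

(iv) There are $c^n\to c$ and $C$ such that, for all $n$, $s\ge0$ and $r\ge1$,

$$\mathbb E\sup_{t\le r}|\hat X^n(s+t)-\hat X^n(s)-c^nt|\le C\sqrt r.$$

**Remark 3.1.**

(i) Assumption 3.2 is necessary for all but a vanishing fraction of the customers to be matched. Overloaded networks are not treated here.

(ii) The dimension of $S$ is the number of bipartite components of the graph of basic edges. For bipartite graphs these are the pooled components of [3, 11].

(iii) Assumption 3.1 allows dependence across classes and non-Brownian limits such as fractional Brownian motion. Assumptions 3.1–3.3 do not require the patience times to be independent of the arrivals.

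(iv) By Helly's theorem, every sequence of patience distributions has a subsequence along which the $H_i$ exist. The condition on $\theta$ holds if all $\theta_i>0$. It also holds if the graph is bipartite and $\theta_i>0$ on one side, even if the other side has zero patience.

(v) The arrival conditions in Assumption 3.4 hold for independent renewal processes with rates $n\lambda_i+\sqrt n\,c_i$ whose interarrival times are rescalings of fixed atomless laws with finite variance.

## 4. Main results

Put $(\hat Q^n,\hat G^n,\hat R^n,\hat M^n)=\varepsilon(Q^n,G^n,R^n,M^n)$ and $(\hat W^n,\hat U^n)=(W^n,U^n)/\varepsilon$. The limit is governed by the potential

$$\Psi(z)=\sum_i\lambda_i\int_0^{z_i^+}H_i(a)\,da\quad(z\in K),\qquad \Psi(z)=\infty\quad(z\in S\setminus K).$$

It is convex and lower semicontinuous. The closure of its domain is $D=\{z\in K:z_i\le\theta_i\text{ for all }i\}$. Add to the vector of Assumption 3.3 a small element of $K$ that is strictly negative on every nonbasic edge. This gives $z^\circ\in K$ and $\beta^\circ>0$ such that $(z,\beta)=(z^\circ,\beta^\circ)$ satisfies

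$$z\cdot b_e\le-2\beta\quad(e\in\mathcal E_1),\qquad z_i+2\beta<\theta_i\quad(i\in\mathcal C).\tag{4.1}$$

In particular the domain of $\Psi$ has nonempty interior in $S$.

We can therefore use the theory of the multivalued Skorohod problem [9, 18]; see also [16]. For $y\in D$ and continuous $\xi:[0,\infty)\to S$ with $\xi(0)=0$, there is a unique continuous pair $(U,k)$ such that $k$ has locally bounded variation, $k(0)=0$, $U=y+\xi-k$ takes values in $D$, and

$$\langle U-z,\,dk-g\,dt\rangle\ge0\quad\text{as a measure, whenever }g\in\partial\Psi(z).\tag{4.2}$$

Write $U=\Phi(y,\xi)$. We use the following known properties.

- **(S1)** $\Phi$ is continuous for locally uniform convergence, and $|\Phi(y,\xi)(t)-\Phi(y',\xi)(t)|$ is nonincreasing in $t$.
- **(S2)** If $\xi(t)=bt$, then $U$ is absolutely continuous and $b-U'\in\partial\Psi(U)$ a.e. [6].
- **(S3)** Let $\Psi_\delta(z)=\inf_{z'}\{\Psi(z')+|z-z'|^2/2\delta\}$. The solutions of $U_\delta=y+\xi-\int_0^\cdot\nabla\Psi_\delta(U_\delta)\,dt$ converge pointwise to $\Phi(y,\xi)$ as $\delta\downarrow0$ [16, Section 3].

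**Theorem 4.1.** Under Assumptions 3.1–3.3,

$$\hat W^n-\Lambda^{-1}\hat Q^n\Rightarrow0,\qquad \operatorname{dist}(\hat U^n,K)\Rightarrow0.$$

For each $T$, the sequences $\hat R^n(T)$ and $\hat M^n_e(T)$, $e\in\mathcal E_1$, are tight.

**Theorem 4.2.** Under Assumptions 3.1–3.3,

$$(\hat X^n,\hat U^n,\hat W^n,\hat Q^n)\Rightarrow(X,U,U^+,\Lambda U^+),\qquad U=\Phi(0,\Gamma X).$$

If every $H_i$ is finite and continuous with $H_i(0)=0$, then jointly $\hat G^n_i\Rightarrow R_i:=\lambda_i\int_0^\cdot H_i(U_i^+(s))\,ds$, and

$$U=\Gamma X-\Gamma R-\sum_{e\in\mathcal E_1}\Gamma b_e\,L_e,\tag{4.3}$$

where $L_e$ is continuous, nondecreasing, and increases only when $U\cdot b_e=0$.

**Theorem 4.3.** Under Assumptions 3.1–3.4, the Markov process $U$ has a stationary distribution if and only if

$$c\cdot z<\sum_i\lambda_iH_i(\infty)z_i^+\qquad\text{for all }z\in K\setminus\{0\}.\tag{4.4}$$

Suppose (4.4) holds. Then the stationary distribution $\pi$ is unique, and the following statements hold.

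(i) Let $U^*$ be the stationary version of $U$. For every sequence $t_n\to\infty$,

$$(\hat U^n,\hat W^n,\hat Q^n)(t_n+\cdot)\Rightarrow(U^*,(U^*)^+,\Lambda(U^*)^+).$$

In particular, if $\hat Q^n(t)$ has a limit law as $t\to\infty$ for each $n$, these laws converge to that of $\Lambda U^*(0)^+$.

(ii) If $\operatorname{Var}(z\cdot X(1))=\sigma^2\sum_i\lambda_iz_i^2$ for all $z\in S$, then, with respect to Lebesgue measure on $S$,

$$\pi(dz)=C_0\exp\Big\{\frac1{\sigma^2}\Big(c\cdot z-\sum_i\lambda_i\int_0^{z_i^+}H_i(a)\,da\Big)\Big\}1_{\{z\in K\}}\,dz,$$

where $C_0$ is a normalizing constant. The variance condition holds with $\sigma=1$ for independent Poisson arrivals, and for some $\sigma$ whenever $\dim S=1$.

For a single edge these formulas reduce to those of [14]. For the path $1\sim2\sim3\sim4$ with $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$, we get $U=(A,-A,B,-B)$ with $A\ge B$, and (4.3) reads

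$$\begin{aligned}\lambda_1\,dA&=d(X_1-X_2)-\lambda_1\big(H_1(A^+)-H_2(A^-)\big)dt+dL,\\ \lambda_3\,dB&=d(X_3-X_4)-\lambda_3\big(H_3(B^+)-H_4(B^-)\big)dt-dL.\end{aligned}$$

These are two double-ended queues that interact only when their signed waiting times meet.

The corollary concerns parallel servers. Let the graph be bipartite, with customer classes on one side and single servers on the other. The service times of server $j$ are i.i.d. copies of $\sigma_j/(n\lambda_j)$, where $\sigma_j$ is atomless with mean one and finite variance. They are independent across servers and independent of the customers. A server that becomes available takes the oldest compatible waiting customer. A customer who finds compatible idle servers is assigned to one by any nonanticipating rule. Only waiting customers renege.

**Corollary 4.4.** Suppose Assumption 3.2 holds. Suppose the customer classes satisfy Assumptions 3.1 and 3.3, with $F_i^n(0)=0$ and $\theta_i>0$. Then the scaled numbers of waiting customers converge jointly to the processes $\lambda_iU_i^+$ of Theorem 4.2. Here, for each server $j$, $H_j\equiv\infty$ and $X_j$ is an independent driftless Brownian motion with variance parameter $\lambda_j\operatorname{Var}\sigma_j$.

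## 5. Proofs

We begin with the exact properties on which the argument rests.

**Lemma 5.1.** The reservation procedure produces the FCFS matching. Moreover:

(i) $U(t)\cdot b_e\le0$ for all $e$ and $t$, and $t+W_i(t)$ is nondecreasing.

(ii) A free class $i$ customer arriving at $t$ has $U_i(t-)=W_i(t-)\ge0$. It abandons if and only if its patience time is at most $W_i(t-)$. Otherwise it is matched at time $t+W_i(t-)$, along an edge $e$ with $U(t-)\cdot b_e=0$.

(iii) If $P_i(t)>0$, then $P_j(t)=0$ for some $j\sim i$.

*Proof.* Suppose the two descriptions agree before a customer $y$ arrives. A customer who reserved $y$ would be present and compatible with $y$. So if no compatible customer is present, $y$ is free. Otherwise let $y'$ be the oldest compatible customer present. No one older than $y'$ reserved $y$, so the candidate of $y'$ arrives no later than $y$. It thus arrives within the patience time of $y'$, and $y'$ reserves it. Since $y'$ is still present, the candidate is $y$. The first claim follows by induction.

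For (i), note that $W_i\le V_j$ and $W_j\le V_i$ when $i\sim j$, and that each $T_j$ is nondecreasing.

For (ii), a free customer has $V_i(t-)=0$. If its candidate has class $j$, then $V_j(t-)=W_i(t-)$ and $W_j(t-)=0$. Hence $U_j(t-)=-U_i(t-)$.

For (iii), some customer of a class $j\sim i$, who arrived at a time $s\le t$, has reserved a customer arriving after $t$. It was free, so $P_j(s)=0$. It is present throughout $(s,t]$, so every arrival in $(s,t]$ that is compatible with class $j$ is matched at once. None of these arrivals is free, and hence $P_j(t)=0$. ∎

From now on we drop the index $n$ and write

$$x=\hat X^n,\quad p=\varepsilon P^n,\quad v=V^n/\varepsilon,\quad w=\hat W^n,\quad u=\hat U^n,\quad \rho=\hat R^n,\quad \mu=\hat M^n.$$

Let $Z_i(a,t)$ be $\varepsilon$ times the number of class $i$ arrivals up to time $t$ with patience time at most $\varepsilon a$. It vanishes for $a<0$. With $\Delta$ denoting an increment over a time interval, (2.2) becomes

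$$\Delta p=\sum_eb_e\Delta\mu_e+\Delta\rho-\Delta x-\lambda\,\Delta t/\varepsilon.\tag{5.1}$$

**Lemma 5.2.** Let $\omega>0$. If $|x_j(t')-x_j(t)|\le\omega$ for $t\le t'\le t+\varepsilon(p_j(t)+2\omega)/\lambda_j$, then $|\lambda_jv_j(t)-p_j(t)|\le\omega+\varepsilon$.

*Proof.* More than $P_j(t)$ class $j$ customers arrive in this interval, so it contains $T_j(t)$. Counting the arrivals in $(t,T_j(t)]$ gives $p_j(t)+\varepsilon=\lambda_jv_j(t)+x_j(T_j(t))-x_j(t)$. ∎

Section 5.1 gives a pathwise bound on $p$, and Section 5.2 proves state space collapse. Theorems 4.1 and 4.2 are proved in Section 5.3, Theorem 4.3 in Section 5.4, and the corollary in Section 5.5.

### 5.1. A pathwise bound on $p$

For nonempty $J\subset\mathcal C$, let $I=I(J)$ be the set of classes all of whose neighbors lie in $J$. The vector $z^J=1_I-1_J$ satisfies $z^J\cdot b_e\le0$ for all $e$. By Assumption 3.2,

$$\lambda_I\le\lambda_J,\quad\text{with equality only if }z^J\in K.\tag{5.2}$$

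Call $J$ *admissible* if $I\cap J=\emptyset$. For a given $a\ge0$, define

$$f^J=p_J/\sqrt{\lambda_J},\qquad f=\max_{J\neq\emptyset}f^J,\qquad \nu^J(t)=\varepsilon N_I(t)-\varepsilon N_J(t)-Z_I(a,t).$$

Note that $f$ and $|p|$ are comparable.

**Lemma 5.3.** There is $\eta>0$, depending only on $\lambda$, with the following property. Let $\gamma\ge0$ and $r\ge\max(a,\varepsilon)/\eta$. Let $g:[s_0,s_1]\to[r/2,2r]$ be affine with slope $-\gamma$, and let $f(s_0)\le g(s_0)/2$. Suppose that

(a) $|x_j(t')-x_j(t)|\le\eta r$ for all $j$, $t\in[s_0,s_1]$ and $t'\in[t,t+\varepsilon r/\eta]$;

(b) $\nu^J(t')-\nu^J(t)\le\eta r-\gamma\sqrt{\lambda_J}\,(t'-t)$ for all admissible $J$ and $s_0\le t\le t'\le s_1$.

Then $f<g$ on $[s_0,s_1]$.

*Proof.* We first show that a set $J$ which nearly attains the maximum is separated from its complement. Suppose $(1-\kappa)g\le f^J\le f\le g$ at some time. For $j\in J$ and $k\notin J$, comparison with $J\setminus\{j\}$ and $J\cup\{k\}$ gives

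$$p_j\ge g\big[(1-\kappa)\sqrt{\lambda_J}-\sqrt{\lambda_J-\lambda_j}\big],\qquad p_k\le g\big[\sqrt{\lambda_J+\lambda_k}-(1-\kappa)\sqrt{\lambda_J}\big].$$

Put $\ell_J=1/(2\sqrt{\lambda_J})$. By strict concavity of the square root, there is $\kappa\in(0,1/2)$, depending only on $\lambda$, for which these inequalities imply $p_j/\lambda_j\ge g(\ell_J+\kappa)$ and $p_k/\lambda_k\le g(\ell_J-\kappa)$. If $\eta$ is small, (a) and Lemma 5.2 then give

$$p_j>0,\qquad v_j\ge g(\ell_J+\kappa/2)>a,\qquad v_k\le g(\ell_J-\kappa/2).\tag{5.3}$$

Suppose now that $f\ge g$ at some time. Let $\tau$ be the first such time, and choose $J$ with $f^J(\tau)\ge g(\tau)$. Let $s=\sup\{t\le\tau:f^J(t)<(1-\kappa)g(t)\}\ge s_0$. The jumps of $f^J$ are at most $C\varepsilon$, so $f^J(s)\le(1-\kappa)g(s)+C\varepsilon$. For small $\eta$ this forces $s<\tau$.

The inequalities (5.3) hold on $(s,\tau)$, so $J$ is admissible by Lemma 5.1(iii). They also show three facts about arrivals in $(s,\tau]$:

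- every arrival of a class in $J$ has been reserved;
- a class outside $I$ has a neighbor outside $J$, so it reserves no customer of a class in $J$;
- a customer of a class in $I$ with patience time at most $\varepsilon a$ makes no reservation.

Hence $p_J(\tau)-p_J(s)\le\nu^J(\tau)-\nu^J(s)$. By (b),

$$f^J(\tau)\le(1-\kappa)g(s)+C\eta r-\gamma(\tau-s)=g(\tau)-\kappa g(s)+C\eta r.$$

Since $g(s)\ge r/2$, this is less than $g(\tau)$ for small $\eta$, a contradiction. ∎

### 5.2. State space collapse

It suffices to prove the theorems along a further subsequence of any given subsequence. We may thus assume that there are nondecreasing functions $\varphi_i$ and a countable dense set $\mathcal A\subset(0,\infty)$ such that

$$H_i^n(a)\to H_i(a),\qquad F_i^n(\varepsilon a)\to\varphi_i(a),\qquad a\in\mathcal A.$$

Put $\theta_i'=\sup\{a>0:\varphi_i(a)=0\}$. The functions $\varphi_i$ describe abandonment on time windows of length of order $\varepsilon$.

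We allow the clock of the $n$-th system to be restarted at a time $s_n\ge0$. Time $t$ then means $s_n+t$, and $N,M,R,Z$ count only arrivals after $s_n$. Let $\mathbb T=[0,\infty)$ if $s_n\equiv0$, and $\mathbb T=(0,\infty)$ otherwise.

Call a deterministic sequence of inputs *regular* if $p(0)$ is bounded in $n$, $x$ converges locally uniformly to a continuous path $X$, and, for all $i$, $a\in\mathcal A$, $s<t$, $T$ and $L$,

$$Z_i(a,t)-Z_i(a,s)\to\lambda_iH_i(a)(t-s),\tag{5.4}$$

$$\sup_{t\le T,\ \ell\le L}|Z_i(a,t+\varepsilon\ell)-Z_i(a,t)-\lambda_i\varphi_i(a)\ell|\to0.\tag{5.5}$$

**Lemma 5.4.** Let Assumptions 3.1–3.3 hold. Suppose either that $s_n\equiv0$, or that Assumption 3.4 holds and $p(0)$ is tight. Along a subsequence, the inputs can be realized on one probability space so that they are almost surely regular, with $X$ distributed as in Assumption 3.1.

*Proof.* In both cases the patience times of the class $i$ customers arriving after $s_n$ are i.i.d. Let $\Sigma(m)$ count those at most $\varepsilon a$ among the first $m$, and let $\alpha_n=F_i^n(\varepsilon a)$.

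Kolmogorov's inequality gives $\varepsilon\max_{m\le Cn}|\Sigma(m)-m\alpha_n|=O_{\mathbb P}(\sqrt{\alpha_n})$. Since $N_i(t)/n\to\lambda_it$, we obtain (5.4) in probability, whether $H_i(a)$ is finite or not.

Hoeffding's inequality and a union bound give

$$\varepsilon\max_{m\le Cn,\ m'\le C/\varepsilon}|\Sigma(m+m')-\Sigma(m)-m'\alpha_n|\to0$$

in probability. Also $\varepsilon(N_i(t+\varepsilon\ell)-N_i(t))\to\lambda_i\ell$ uniformly for bounded $t,\ell$, because $X$ is continuous. This gives (5.5) in probability.

By monotonicity it suffices to impose (5.4) and (5.5) for rational $s,t,T,L$. Apply Skorohod's representation theorem to these countably many quantities together with $x$ and $p(0)$. Then recover the inputs from their conditional law given these variables. ∎

**Lemma 5.5.** Consider a regular sequence and put $y=-\Gamma p$. On compact subsets of $[0,\infty)$, the functions $p$ and $v$ are bounded uniformly in $n$, and $\Lambda v-p\to0$ and $\min(v_i,w_i)\to0$ uniformly. On compact subsets of $\mathbb T$, $\operatorname{dist}(u,K)\to0$ and $y-u\to0$ uniformly.

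*Proof.* **Step 1: bounds.** Apply Lemma 5.3 with $a=\gamma=0$ and $g\equiv2r$. By (5.2) and the local boundedness of $x$, its conditions hold for a large fixed $r$ and all large $n$. So $p$ is bounded. Lemma 5.2 gives $\Lambda v-p\to0$, and Lemma 5.1(iii) gives $\min(v_i,w_i)\to0$.

By Lemma 5.1(iii), a class $i$ arrival that is not free has $w_i(t-)=o(1)$. Together with Lemma 5.1(ii), this gives two rules for a class $i$ arrival at time $t$, valid on compact sets for large $n$.

- **(A1)** If $u_i(t-)\le a$, the arrival is counted in $\rho_i$ only if it is counted in $Z_i(a,\cdot)$.
- **(A2)** If $u_i(t-)>a>0$, the arrival is free, and it is counted in $\rho_i$ if it is counted in $Z_i(a,\cdot)$.

**Step 2: limits on short windows.** Let $t_n$ be bounded and $L>0$. For $\ell\in[0,L]$, consider $v(t_n+\varepsilon\ell)$ and the increments of $\mu$ and $\rho$ over $(t_n,t_n+\varepsilon\ell]$. These increments are monotone and dominated by those of $\varepsilon N_{\mathcal C}$, which converge to $\lambda_{\mathcal C}\ell$. By (5.1) and Step 1, all these functions converge uniformly along a subsequence to Lipschitz functions $\bar v,\bar\mu,\bar\rho$.

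Define $\bar w$ and $\bar u$ from $\bar v$ as in (2.1). Then $\min(\bar v_i,\bar w_i)=0$, so $\bar v=\bar u^-$. By (5.1), Lemma 5.1, (5.5), (A1) and (A2), for almost every $\ell$,

$$\Lambda\bar v'=\sum_eb_e\bar\mu_e'+\bar\rho'-\lambda,\qquad \bar u\cdot b_e\le0,\qquad(\bar u\cdot b_e)\,\bar\mu_e'=0,\tag{5.6}$$

$$\bar\rho_i'=0\ \text{ if }\bar u_i<\theta_i',\qquad \bar\rho_i'\ge\lambda_i\varphi_i(a)\ \text{ if }\bar u_i>a\in\mathcal A.\tag{5.7}$$

**Step 3: a Lyapunov function.** Let $D'=\{z\in K:z_i\le\theta_i'\text{ for all }i\}$. For vectors $v\ge0$, define

$$\mathcal L_z(v)=\sum_i\lambda_i\Big[\tfrac12(v_i-z_i^-)^2+v_iz_i^+\Big],\qquad \mathcal L(v)=\min_{z\in D'}\mathcal L_z(v).$$

By (3.1), $|z|$ and $|z^-|$ are comparable on $K$. So the minimum is attained and $\mathcal L$ is continuous. It vanishes exactly when $v=z^-$ for some $z\in D'$. Define also

$$\Psi^0(u)=-\lambda\cdot u+\sum_i\lambda_i\int_0^{u_i^+}\varphi_i(a)\,da.$$

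On the set $\{u:u\cdot b_e\le0\text{ for all }e\}$, this continuous function is nonnegative and vanishes only on $D'$.

Almost everywhere on $\{\bar v_i=0\}$ we have $\bar v_i'=0$, and so $\bar v_i\bar v_i'=-\bar u_i\bar v_i'$ a.e. For $z\in D'$, (5.6) and $\lambda\cdot z=0$ now give

$$\frac{d}{d\ell}\mathcal L_z(\bar v)=(z-\bar u)\cdot\Lambda\bar v'=\sum_e(z\cdot b_e)\bar\mu_e'-\sum_i(\bar u_i-z_i)\bar\rho_i'+\lambda\cdot\bar u.$$

The first sum is nonpositive. By (5.7),

$$(\bar u_i-z_i)\bar\rho_i'\ge(\bar u_i-\theta_i')^+\bar\rho_i'\ge\lambda_i\int_0^{\bar u_i^+}\varphi_i(a)\,da.$$

Taking $z$ to be a minimizer at time $\ell$, we obtain

$$\mathcal L(\bar v(\ell'))\le\mathcal L(\bar v(\ell))-\int_\ell^{\ell'}\Psi^0(\bar u(s))\,ds,\qquad\ell\le\ell'.\tag{5.8}$$

**Step 4: conclusion.** Suppose that $\mathcal L(v(t_n))\ge\delta>0$ along a subsequence, with $t_n$ in a compact subset of $\mathbb T$. By Step 1, the values of $v$ that concern us lie in a fixed ball. Let $\mathcal L_{\max}$ be the maximum of $\mathcal L$ on this ball. On the compact subset where $\mathcal L\ge\delta$ and $\min(v_i,w_i)=0$ for all $i$, the function $\Psi^0(w-v)$ is at least some $g>0$.

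Choose $L>\mathcal L_{\max}/g$. If $t_n\ge\varepsilon L$ infinitely often, apply Step 2 to the windows $[t_n-\varepsilon L,t_n]$. By (5.8), $\mathcal L(\bar v)\ge\delta$ throughout the window, so it falls by at least $gL>\mathcal L_{\max}$. This is impossible. Otherwise $\mathbb T=[0,\infty)$, and we use the windows $[0,\varepsilon L]$. There $\bar v(0)=0$, so $\mathcal L(\bar v)\equiv0$, which is again a contradiction.

Thus, uniformly on compact subsets of $\mathbb T$, $v$ is within $o(1)$ of $z^-$ for some $z\in K$. By (3.1), both $u$ and $y$ are within $o(1)$ of that $z$. ∎

### 5.3. Convergence of $\hat U^n$ and $\hat Q^n$

**Proposition 5.6.** Every subsequence of a regular sequence has a further subsequence along which the following hold, locally uniformly on $\mathbb T$.

(i) $(u,w,\hat Q^n,p)\to(U,U^+,\Lambda U^+,\Lambda U^-)$ for a continuous $D$-valued path $U$.

(ii) The increments of $\rho_i$ and of $\mu_e$, $e\in\mathcal E_1$, converge to those of continuous nondecreasing functions $R_i$ and $L_e$.

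These limits satisfy $dU=\Gamma\,dX-\Gamma\,dR-\sum_{e\in\mathcal E_1}\Gamma b_e\,dL_e$ and $(U\cdot b_e)\,dL_e=0$. With $h_i(a)=\lambda_iH_i(a)1_{\{a>0\}}$, they also satisfy, for all real $a$,

$$dR_i\ge h_i(a)\,dt\ \text{ on }\{U_i>a\},\qquad dR_i\le h_i(a)\,dt\ \text{ on }\{U_i<a\}.\tag{5.9}$$

Finally, $U(s+\cdot)=\Phi\big(U(s),\Gamma(X(s+\cdot)-X(s))\big)$ for every $s\in\mathbb T$.

*Proof.* Put

$$k=\Gamma\rho+\sum_{e\in\mathcal E_1}\Gamma b_e\,\mu_e,\qquad \Theta=\sum_i\rho_i+\sum_{e\in\mathcal E_1}\mu_e.$$

Applying $\Gamma$ to (5.1) gives $\Delta y=\Gamma\Delta x-\Delta k$.

**Step 1: an energy inequality.** Fix a compact interval in $\mathbb T$. Let $z\in K$ and $\beta>0$ satisfy (4.1). Choose $a_i\in(z_i+2\beta,\theta_i)$ that is either negative or in $\mathcal A$. For $s\le t$ define

$$q(t)=y(s)-z-(k(t)-k(s))=y(t)-z-\Gamma(x(t)-x(s)).$$

By Lemma 5.5 there is $h>0$ such that, for large $n$ and $t-s\le h$, each coordinate of $q$ is within $\beta/2$ of the corresponding coordinate of $u-z$.

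The function $q$ changes only when $\Theta$ jumps. Each jump of $\Theta$ has size $\varepsilon$ and changes $q$ by $-\varepsilon\Gamma b$, where $b=b_e$ or $b=1_{\{i\}}$. It changes $|q|^2$ by $-2\varepsilon\,q(t-)\cdot b+O(\varepsilon^2)$. There are three cases.

- At a reservation along $e\in\mathcal E_1$, Lemma 5.1(ii) and (4.1) give $q(t-)\cdot b_e\ge\beta$.
- At a jump of $\rho_i$ with $u_i(t-)>a_i$, we have $q_i(t-)\ge\beta$.
- Any other jump of $\rho_i$ is counted in $Z_i(a_i,\cdot)$ by (A1), and $q$ is bounded.

Summing over the jumps gives

$$\beta(\Theta(t)-\Theta(s))\le|y(s)-z|^2+C\sum_i\big(Z_i(a_i,t)-Z_i(a_i,s)\big).$$

Since $a_i<\theta_i$, (5.4) yields

$$\beta\limsup_n(\Theta(t)-\Theta(s))\le\limsup_n|y(s)-z|^2+C(t-s),\qquad t-s\le h.\tag{5.10}$$

Here $C$ and $h$ may depend on $z$ and $\beta$.

**Step 2: pointwise limits.** Taking $(z^\circ,\beta^\circ)$ in (5.10) shows that the increments of $\Theta$ are bounded on compact subsets of $\mathbb T$. By Helly's theorem, along a subsequence the increments of $\rho_i$, of $\mu_e$ for $e\in\mathcal E_1$, and of $\Theta$ converge pointwise. Call the limits $R_i$, $L_e$ and $\Theta^\infty$. We may also assume that $y$, and hence $u$, converges pointwise on $\mathbb T$ to a $K$-valued function $U$ with one-sided limits.

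Let $t>0$ be a continuity point of $\Theta^\infty$. Suppose $U_i(t)>\theta_i$, and choose $a\in\mathcal A$ between them. For large $n$, we have $u_i>a$ on a fixed neighborhood of $t$. Since $H_i(a)=\infty$, (A2) and (5.4) make the increment of $\rho_i$ there diverge, which is impossible. So $U(t)\in D$ at all these points. It follows that $U(t-)\in D$ for every $t>0$.

**Step 3: there are no jumps.** Fix $t>0$ and put $\bar z=U(t-)$. For $\alpha\in(0,1)$, the pair

$$z=(1-\alpha)\bar z+\alpha z^\circ,\qquad\beta=\alpha\beta^\circ$$

satisfies (4.1). Apply (5.10) on intervals shrinking to $t$ from both sides. This gives

$$\alpha\beta^\circ\big(\Theta^\infty(t+)-\Theta^\infty(t-)\big)\le\alpha^2|\bar z-z^\circ|^2.$$

Dividing by $\alpha$ and letting $\alpha\downarrow0$ shows that $\Theta^\infty$ is continuous at $t$. If $0\in\mathbb T$, the same argument with $s=0$ and $\bar z=y(0)=0$ gives continuity at $0$.

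Monotone functions that converge pointwise to a continuous limit converge locally uniformly. This proves (ii), the equation for $dU$, and the convergence of $u$. The convergence of $w$ and $p$ then follows from Lemma 5.5.

**Step 4: identification.** Lemma 5.1(ii) gives $(U\cdot b_e)\,dL_e=0$. Rules (A1), (A2) and (5.4) give (5.9) for $a\in\mathcal A$ and for $a<0$. It extends to all $a$ because $h_i$ is monotone.

Let $\Psi(z)<\infty$ and put $\psi_i(s)=\int_0^sh_i(a)\,da$. We have

$$U_i-z_i=\int_{\mathbb R}\big(1_{\{z_i<a<U_i\}}-1_{\{U_i<a<z_i\}}\big)\,da.$$

So (5.9) gives $(U_i-z_i)\,dR_i\ge(\psi_i(U_i)-\psi_i(z_i))\,dt$. Also $((U-z)\cdot b_e)\,dL_e\ge0$. The limit $k^\infty$ of $k$ therefore satisfies

$$\langle U-z,dk^\infty\rangle\ge(\Psi(U)-\Psi(z))\,dt\ge\langle g,U-z\rangle\,dt,\qquad g\in\partial\Psi(z).$$

This is (4.2), and uniqueness identifies $U$.

**Step 5: queue lengths.** Since $w$ is bounded, Lemma 5.1(i) and (ii) show that every customer present at time $t$ arrived after $t-C\varepsilon$. On this window $w_i=U_i^+(t)+o(1)$, uniformly for $t$ in compact subsets of $\mathbb T$.

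Fix $\delta>0$ and let $n$ be large. Every class $i$ customer present at $t$ then arrived after $t-\varepsilon(U_i^+(t)+\delta)$. Hence $\hat Q_i^n(t)\le\lambda_i(U_i^+(t)+\delta)+o(1)$.

If $U_i^+(t)>\delta$, all class $i$ customers arriving in $(t-\varepsilon(U_i^+(t)-\delta),t]$ are free by (A2). Each of them is present at $t$ unless it is counted in $\rho_i$. The increment of $\rho_i$ over this window is $o(1)$ by (ii). Hence $\hat Q_i^n(t)\ge\lambda_i(U_i^+(t)-\delta)-o(1)$. Letting $\delta\downarrow0$ completes the proof. ∎

*Proof of Theorems 4.1 and 4.2.* Take $s_n\equiv0$ in Lemma 5.4. In Proposition 5.6 we then have $U(0)=0$, so every subsequential limit equals $\Phi(0,\Gamma X)$. This gives the stated convergence, and part (ii) of the proposition gives the tightness.

If $H_i$ is finite and continuous with $H_i(0)=0$, then $h_i$ is continuous, and (5.9) forces $dR_i=h_i(U_i)\,dt$. Finally, as in Step 5, $\rho_i((t-C\varepsilon)^+)\le\hat G^n_i(t)\le\rho_i(t)$. So $\hat G^n_i$ has the same limit as $\rho_i$. ∎

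### 5.4. Proof of Theorem 4.3

Assumptions 3.1–3.4 are in force here. Suppose first that (4.4) holds. Since the unit sphere of $K$ is compact, there are finite $\bar h_i\ge0$, with $\bar h_i<H_i(\infty)$ or $\bar h_i=0$, and $\kappa>0$ such that

$$\sum_i\lambda_i\bar h_iz_i^+-c\cdot z\ge\kappa|z|,\qquad z\in K.\tag{5.11}$$

**Lemma 5.7.** Under (4.4), there are $C$ and $n_0$ such that $\mathbb P(|p(t)|>r)\le C/\sqrt r$ for all $n\ge n_0$, $t\ge0$ and $r>0$.

*Proof.* Choose $a$ such that $H_i^n(a)\ge\bar h_i$ for all $i$ and large $n$. Using extra randomization, mark each class $i$ customer independently with probability $\varepsilon\bar h_i$, in such a way that marked customers have patience time at most $\varepsilon a$. Let $Z_i'$ be $\varepsilon$ times the number of marked arrivals. Replacing $Z$ by $Z'$ in $\nu^J$ gives a process $\tilde\nu^J$ whose increments are at least those of $\nu^J$. Put

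$$\beta^J_n=\frac{\lambda_I-\lambda_J}{\varepsilon}+c^n_I-c^n_J-\sum_{i\in I}\bar h_i(\lambda_i+\varepsilon c_i^n).$$

Let $J$ be admissible. If $\lambda_I<\lambda_J$, then $\beta_n^J\to-\infty$. Otherwise $z^J\in K\setminus\{0\}$ by (5.2), and (5.11) shows that $\beta_n^J$ has a negative limit. So there is $\gamma>0$ such that $\beta_n^J\le-\gamma\sqrt{\lambda_J}$ for all admissible $J$ and large $n$. Put $L=3/(2\gamma)$.

Given the arrivals, $Z_i'-\varepsilon^2\bar h_iN_i$ is a martingale. Its increment over an interval of length $Lr$, $r\ge1$, has second moment at most $C\varepsilon r$. Doob's inequality and Assumption 3.4(iv) now bound the expected oscillation of $\tilde\nu^J(t)-\beta_n^Jt$ on such an interval by $C\sqrt r$. The same bound holds for $x(t)-c^nt$ on intervals of length $(L+1)r$. Thus, for large $n$, conditions (a) and (b) of Lemma 5.3 hold on any given interval of length at most $Lr$ with probability at least $1-C/\sqrt r$.

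Fix $t$ and a large $r$. Put $r_k=2^kr$, $\tau_0=t$ and $\tau_k=\tau_{k-1}-Lr_k$. With probability at least $1-\sum_kC/\sqrt{r_k}\ge1-C/\sqrt r$, conditions (a) and (b) hold with parameter $r_k$ on $[\tau_k^+,\tau_{k-1}]$ for every $k$ with $\tau_{k-1}>0$.

On this event, apply Lemma 5.3 to these intervals in chronological order, with $g(s)=r_k/2+\gamma(\tau_{k-1}-s)$. The earliest interval starts with $f(0)=0$. Each interval ends with $f(\tau_{k-1})<r_{k-1}$, which is the initial condition needed for the next one. Hence $f(t)<r$. Smaller values of $r$ are covered by increasing $C$. ∎

Define

$$\Delta_r(T)=\sup\{|\Phi(y,\Gamma X)(T)-\Phi(0,\Gamma X)(T)|:\ y\in D,\ |y|\le r\}.$$

**Proposition 5.8.** Under (4.4), $\Delta_r(T)\to0$ almost surely as $T\to\infty$, for every $r$. The process $U$ has a unique stationary distribution $\pi$, and $U(T+\cdot)\Rightarrow U^*$. The formula in Theorem 4.3(ii) holds.

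*Proof.* See the Appendix. ∎

*Proof of Theorem 4.3.* Assume (4.4) and let $t_n\to\infty$. Fix $T$ and $T'$, and restart the clock at $s_n=t_n-T-1$. By Lemma 5.7, Lemma 5.4 applies. Put $U^\circ=\Phi(0,\Gamma(X(1+\cdot)-X(1)))$.

By Proposition 5.6, every subsequential limit of $u(1+\cdot)$ solves the same Skorohod problem as $U^\circ$. Its initial point is a limit of $-\Gamma p(1)$. Using (S1), Lemma 5.7 and Fatou's lemma, we get

$$\limsup_n\mathbb P\Big(\sup_{t\le T'}|u(T+1+t)-U^\circ(T+t)|>\delta\Big)\le\frac C{\sqrt r}+\mathbb P(\Delta_{Cr}(T)\ge\delta).$$

Here $u(T+1+\cdot)$ is $\hat U^n(t_n+\cdot)$ in the original clock. Let $T\to\infty$ and then $r\to\infty$. Proposition 5.8 gives $\hat U^n(t_n+\cdot)\Rightarrow U^*$. The joint convergence in (i) follows from Proposition 5.6(i).

Conversely, suppose (4.4) fails at some $z\in K\setminus\{0\}$. By (5.9), $dR_i\le\lambda_iH_i(\infty)\,dt$. Since $z\cdot b_e\le0$, the process started at $0$ satisfies

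$$\langle U(t),z\rangle\ge z\cdot X(t)-t\sum_i\lambda_iH_i(\infty)z_i^+\ge z\cdot(X(t)-ct).$$

The right side is a nondegenerate centered Brownian motion, so $\{U(t)\}_{t\ge0}$ is not tight. By (S1), it would be tight if a stationary distribution existed. ∎

### 5.5. Proof of Corollary 4.4

We represent the servers as classes with zero patience. Give class $j$ an arrival, called a token, whenever server $j$ starts a service. Give it also a dummy token whenever the server's cumulative idle time crosses a multiple of $1/(n\lambda_j)$.

If a service starts at a customer's arrival, delay its token slightly, so that it precedes every later event and the end of that customer's patience time. Move the dummy tokens slightly within their idle periods so that all epochs are distinct.

In the resulting matching network, each service token takes the customer who actually enters service. Each dummy token finds no compatible customer and abandons. The customer queues in the two systems differ by at most one.

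Let $B_j(t)$ be the busy time of server $j$, and let $Y_j$ be the renewal process of its service times. Put $\hat Y_j(t)=\varepsilon(Y_j(t)-n\lambda_jt)$. Then

$$N_j(t)=Y_j(B_j(t))+n\lambda_j(t-B_j(t))+O(1),\qquad\hat X^n_j=\hat Y_j\circ B_j+O(\varepsilon).$$

Since $B_j$ is 1-Lipschitz, $\hat X^n$ is tight with continuous limits. Assumption 3.3 holds by Remark 3.1(iv). So Theorem 4.1 applies along any convergent subsequence; here it matters that the arrivals may depend on the patience times.

That theorem shows that the scaled number of dummy tokens is tight. Hence $T-B_j(T)=O_{\mathbb P}(\varepsilon)$, and so $\hat X_j^n-\hat Y_j\Rightarrow0$. The functional central limit theorem for renewal processes identifies $X_j$, and Theorem 4.2 completes the proof. ∎

## Appendix

*Proof of Proposition 5.8.* We may assume $S\ne\{0\}$. By (5.11),

$$\Psi(z)-c\cdot z\ge\kappa|z|-C,\qquad z\in S.\tag{A.1}$$

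The convex conjugate of $\Psi$ is therefore finite near $\Gamma c$, and so it is differentiable at some point $b\in S$. Then $\Psi^b(z):=\Psi(z)-\langle b,z\rangle$ has a unique minimizer $z^*$. By (S2), every solution $\tilde U$ with input $bt$ satisfies

$$\frac d{dt}\tfrac12|\tilde U-z^*|^2\le-\big(\Psi^b(\tilde U)-\Psi^b(z^*)\big).$$

By lower semicontinuity, the right side is bounded away from zero on compact sets not containing $z^*$. So these solutions converge to $z^*$, uniformly over bounded sets of initial points.

Fix $r,r',\delta>0$. The Brownian motion $\Gamma X$ has full support, and $\Phi$ is continuous. Hence there is $T_0$ such that, with positive probability, $y\mapsto\Phi(y,\Gamma X)(T_0)$ maps $\{y\in D:|y|\le r+r'\}$ into a set of diameter at most $\delta$.

Lemma 5.7 and Proposition 5.6 give $\mathbb P(|U(t)|>r')\le C/\sqrt{r'}$ for all $t$. So, with probability at least $1-C/\sqrt{r'}$, we have $|U(mT_0)|\le r'$ for infinitely many integers $m$. At each such time, by (S1), all solutions started from $|y|\le r$ lie in the ball of radius $r+r'$. The future increments of $X$ are independent of the past. By the conditional Borel–Cantelli lemma, the contraction above almost surely follows one of these times. From then on $\Delta_r\le\delta$, again by (S1). Letting $r'\to\infty$ and $\delta\downarrow0$ proves that $\Delta_r(T)\to0$ almost surely.

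The process $U$ is Feller by (S1), and its marginals are tight. The Krylov–Bogolyubov argument gives a stationary distribution $\pi$. Since $\Delta_r(T)\to0$, every stationary solution approaches the solution started at $0$. This proves uniqueness and $U(T+\cdot)\Rightarrow U^*$.

Under the variance condition, $\Gamma X(t)=t\,\Gamma c+\sqrt2\,\sigma B(t)$, where $B$ is a standard Brownian motion in $(S,\langle\cdot,\cdot\rangle)$. The process $U_\delta$ of (S3) is then a gradient diffusion with Lipschitz drift. Its stationary law $\pi_\delta$ has density proportional to $\exp\{(c\cdot z-\Psi_\delta(z))/\sigma^2\}$.

The functions $\Psi_\delta$ increase to $\Psi$ as $\delta\downarrow0$. For $\delta\le1$ they satisfy (A.1) with a common larger constant. By dominated convergence, $\pi_\delta$ converges in total variation to the law $\pi_0$ displayed in Theorem 4.3(ii). Thus, when $U_\delta$ is started from $\pi_0$, the law of $U_\delta(t)$ converges to $\pi_0$. By (S3), it also converges to the law of $U(t)$ started from $\pi_0$. So $\pi_0$ is stationary, and $\pi=\pi_0$. ∎

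## References

1. I. Adan, A. Bušić, J. Mairesse and G. Weiss, Reversibility and further properties of FCFS infinite bipartite matching, *Math. Oper. Res.* 43 (2018), 598–621.
2. I. Adan and G. Weiss, A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments, *Stoch. Syst.* 4 (2014), 250–299.
3. P. Afèche, R. Caldentey and V. Gupta, On the optimal design of a bipartite matching queueing system, *Oper. Res.* 70 (2022), 363–401.
4. A. Aveklouris, L. DeValve, M. Stock and A. R. Ward, Matching impatient and heterogeneous demand and supply, arXiv:2102.02710.
5. M. Bramson, State space collapse with application to heavy traffic limits for multiclass queueing networks, *Queueing Syst.* 30 (1998), 89–140.
6. H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
7. E. Cardinaels, S. Borst and J. S. H. van Leeuwaarden, Multi-dimensional state space collapse in non-complete resource pooling scenarios, arXiv:2402.00696.
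8. F. Castro, H. Nazerzadeh and C. Yan, Matching queues with reneging: a product form solution, *Queueing Syst.* 96 (2020), 359–385.
9. E. Cépa, Problème de Skorohod multivoque, *Ann. Probab.* 26 (1998), 500–532.
10. S. Foss and N. Chernova, On the stability of a partially accessible multi-station queue with state-dependent routing, *Queueing Syst.* 29 (1998), 55–73.
11. L. A. Hillas, R. Caldentey and V. Gupta, Heavy traffic analysis of multi-class bipartite queueing systems under FCFS, arXiv:2303.17588.
12. J. Huang, H. Zhang and J. Zhang, A unified approach to diffusion analysis of queues with general patience-time distributions, arXiv:1208.5552.
13. C. Lee and A. Weerasinghe, Convergence of a queueing system in heavy traffic with general patience-time distributions, *Stochastic Process. Appl.* 121 (2011), 2507–2552.
14. X. Liu, Diffusion approximations for double-ended queues with reneging in heavy traffic, arXiv:1607.01744.
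15. X. Liu, Q. Gong and V. G. Kulkarni, Diffusion models for double-ended queues with renewal arrival processes, *Stoch. Syst.* 5 (2015), 1–61.
16. L. Maticiuc, A. Răşcanu, L. Słomiński and M. Topolewski, Càdlàg Skorokhod problem driven by a maximal monotone operator, *J. Math. Anal. Appl.* 429 (2015); arXiv:1306.1686.
17. P. Moyal, A. Bušić and J. Mairesse, A product form for the general stochastic matching model, *J. Appl. Probab.* 58 (2021), 449–468.
18. A. Răşcanu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, *Panamer. Math. J.* 6 (1996); arXiv:1402.0748.
19. J. E. Reed and A. R. Ward, Approximating the GI/GI/1+GI queue with a nonlinear drift diffusion: hazard rate scaling in heavy traffic, *Math. Oper. Res.* 33 (2008), 606–644.
20. H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, *Hiroshima Math. J.* 9 (1979), 163–177.
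21. B. Xie, Multi-component matching queues in heavy traffic, arXiv:2207.11604.
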